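\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ric}{Ric}

\title[Higher multiplicity in min-max theory]{A short proof of higher multiplicity for min-max minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wang-Zhou that the second width of certain non-negatively curved $(n+1)$-spheres is achieved only by a degenerate minimal $n$-sphere with multiplicity two. The proof applies the first variation formula and the Michael-Simon inequality to a single coordinate function. It needs no information on Morse index or regularity, and it also yields multiplicity $p$ for the $p$-th width, for every $p$ and every $n\geq 2$.
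\end{abstract}

\maketitle

\section{Introduction}

The min-max theory of Almgren and Pitts \cite{Alm65,Pi} lies behind much of the recent progress on closed minimal hypersurfaces, notably the proof by Marques-Neves \cite{MN17} and Song \cite{Song} that there are infinitely many of them. The hypersurfaces it produces carry integer multiplicities. For bumpy metrics in dimensions three to seven, Zhou \cite{Zhou} showed that these can be taken to be one; see also Chodosh-Mantoulidis \cite{CM}. Wang-Zhou \cite{WZ} then discovered that this fails for general metrics: on certain long convex spheres, multiplicity two cannot be avoided. In this paper we prove their theorem by a short direct argument, which gives the following stronger statement.

\begin{theorem}\label{thm:main}
Let $n\geq 2$ and $P\geq 1$ be integers. There is a metric $g$ on $S^{n+1}$ with non-negative sectional curvature, and a degenerate stable minimal $n$-sphere $S_0\subset (S^{n+1},g)$, such that for each $1\leq p\leq P$,
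\[ \omega_p(S^{n+1},g)=p\Area(S_0), \]
and the only stationary integral $n$-varifold of this mass is $S_0$ with multiplicity $p$.
\end{theorem}

The widths $\omega_1\leq\omega_2\leq\cdots$ form the {\em volume spectrum} of Gromov \cite{Gro}, Guth \cite{Guth} and Marques-Neves \cite{MN17}; their definition is recalled in Appendix \ref{sec:widths}. A closed minimal hypersurface with integer multiplicities is a stationary integral varifold, so the case $p=2$, $2\leq n\leq 6$ contains \cite[Theorem 1.1]{WZ}.

\medskip
We use the metrics of \cite{WZ}, and like that paper we reduce the problem to a rigidity theorem for $S_0$. The difference lies in the proof of rigidity. Wang-Zhou use the index bound and the Multiplicity One Theorem to reduce to a hypersurface made of two sheets joined by one or two catenoidal necks. They then estimate the separation of the sheets at every scale and compare areas. We instead compare two numbers attached to an arbitrary stationary integral varifold: its height over $S_0$ and the integral of its tilt.

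That tilt controls height is a known principle in the regularity theory of varifolds, resting on Allard's isoperimetric inequality \cite{All}; see Menne \cite{Men} and Brena-Decio-De Lellis \cite{BDD}. Our Theorem \ref{thm:height} is a global variant of \cite[Theorem 3.1]{BDD} and borrows its mechanism, namely that a thin slab with little tilt must carry a definite amount of mass. We prove it directly from the Michael-Simon inequality \cite{MS}. The new observation is that in these metrics the first variation formula gives the opposite inequality with a small constant.

\medskip
The same rigidity applies to the antipodal quotient. For $p=1$ and $n\leq 6$, the following is \cite[Corollary 1.2]{WZ}.

\begin{corollary}\label{cor:projective}
For any $n\geq 2$ and $P\geq 1$, there is a metric on $\mb{RP}^{n+1}$ in which each $\omega_p$ with $p\leq P$ is achieved only by a one-sided $\mb{RP}^n$ with multiplicity $2p$.
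\end{corollary}

\subsection*{Idea of the proof}
Let $\Sigma$ be a minimal hypersurface of area at most $\Lambda$ in
\[ M_a=\Big\{(x,z)\in\mb R^{n+1}\times\mb R:\ |x|^2+\frac{z^{2n}}{a^{2n}}=1\Big\}, \]
where $a$ is large, and let $h=\max_\Sigma|z|$. With constants depending only on $n$ and $\Lambda$, we show that
\[ h^n\leq C\int_\Sigma|\nabla z|\leq C'\,\frac{h^n}{a^n}. \]
The first inequality comes from the Michael-Simon inequality in a slab of width comparable to $h$ in which $\Sigma$ has small area. For the second, $\Delta_\Sigma z$ is of size $|z|^{2n-1}/a^{2n}$; we multiply by $z$ and integrate by parts. Once $a^n>C'$, it follows that $h=0$, that is, $\Sigma$ is the equator $S_0$. Since $\omega_p(M_a)$ is close to $p\Area(S_0)$, the multiplicity must be $p$.

\subsection*{Outline}
Section \ref{sec:variation} derives the equation for $z$ and the second inequality. Section \ref{sec:main} deduces the main results from the first inequality, whose proof occupies Section \ref{sec:height}. Appendix \ref{sec:widths} proves the standard bounds for the widths of $M_a$.

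\section{First variation analysis}\label{sec:variation}

From now on $n\geq 2$ and $a\geq 2n$. Put $S_t=M_a\cap\{z=t\}$, and let $\Omega_n$ be the area of the unit $n$-sphere $S_0$. We have $M_a=\{F=\frac12\}$ for $F=\frac12(|x|^2+a^{-2n}z^{2n})$, and
\begin{equation}\label{eq:F}
DF=(x,\,na^{-2n}z^{2n-1}),\qquad D^2F=\mathrm{diag}\big(1,\dots,1,\,n(2n-1)a^{-2n}z^{2n-2}\big).
\end{equation}
On $M_a$ the last diagonal entry lies in $[0,1]$, so the trace of $D^2F$ over any $n$-plane lies in $[n-1,n]$.

Let $V$ be a non-zero stationary integral $n$-varifold in $M_a$, with weight measure $\mu$ and support $\Sigma$, and set
\[ h=\max_\Sigma|z|. \]
The symbols $\nabla$, $\dv_\Sigma$ and $\tr_\Sigma$ refer to the tangent planes of $V$, which exist $\mu$-almost everywhere. For the theorem of Wang-Zhou, the reader may take $\Sigma$ to be a smooth closed minimal hypersurface and $\mu$ its area measure counted with multiplicity.

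Let $Y$ be a smooth vector field on $\mb R^{n+2}$. By stationarity, the part of $Y$ tangent to $M_a$ contributes nothing to $\int\dv_\Sigma Y\,d\mu$. The normal part is $\langle Y,DF\rangle|DF|^{-2}DF$, and therefore
\begin{equation}\label{eq:first variation}
\int\dv_\Sigma Y\,d\mu=\int\kappa\,\langle Y,DF\rangle\,d\mu,\qquad\text{where }\ \kappa=\frac{\tr_\Sigma D^2F}{|DF|^2}>0.
\end{equation}
In other words, $V$ has bounded mean curvature $H=-\kappa DF$ in $\mb R^{n+2}$. Where $|z|\leq a/2$ we have $|DF|^2\geq|x|^2\geq\frac12$, so
\begin{equation}\label{eq:H bound}
\kappa\leq 2n\quad\text{and}\quad |H|\leq 2n\qquad\text{on }\{|z|\leq a/2\}.
\end{equation}
Taking $Y=\varphi(z)\partial_z$ in \eqref{eq:first variation}, we obtain for every smooth $\varphi:\mb R\to\mb R$,
\begin{equation}\label{eq:z}
\int\varphi'(z)|\nabla z|^2\,d\mu=\frac{n}{a^{2n}}\int\kappa\,\varphi(z)\,z^{2n-1}\,d\mu.
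\end{equation}

\begin{lemma}\label{lem:z}
With the notation above, the following hold.
\begin{enumerate}
\item\label{item:no gap} If $0<t<\max_\Sigma z$, then $\Sigma$ meets $S_t$.
\item\label{item:tilt} If $h\leq a/2$, then $\int|\nabla z|\,d\mu\leq 2n\,\mu(\Sigma)\,(h/a)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the compact set $\Sigma$ misses $S_t$, then it misses $\{|z-t|\leq\epsilon\}$ for some $\epsilon>0$. Choose $\varphi$ equal to $0$ below $t-\epsilon$ and to $1$ above $t+\epsilon$. The left side of \eqref{eq:z} is then zero and the right side is positive. This contradiction proves the first item.

For the second, take $\varphi(z)=z$. By \eqref{eq:H bound},
\[ \int|\nabla z|^2\,d\mu\leq 2n^2\mu(\Sigma)\,(h/a)^{2n}, \]
and the claim follows from the Cauchy-Schwarz inequality.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We need four facts about $M_a$.
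\begin{enumerate}[(A)]
\item It is a smooth closed convex hypersurface by \eqref{eq:F}, hence an $(n+1)$-sphere with non-negative sectional curvature.
\item The sphere $S_0$ is minimal, stable and degenerate. Indeed, it is totally geodesic, being the fixed set of $z\mapsto -z$. Its unit normal $\partial_z$ lies in the kernel of $D^2F$, so $\Ric(\partial_z,\partial_z)=0$ along $S_0$ by the Gauss equation. Thus its Jacobi operator is the Laplacian.
\item For each $p$, we have $\omega_p(M_a)\leq p\Omega_n$, and $\omega_p(M_a)\to p\Omega_n$ as $a\to\infty$; see Proposition \ref{prop:widths}.
\item Each $\omega_p(M_a)$ is the mass of some stationary integral $n$-varifold. This is the min-max existence theorem, valid in every closed Riemannian manifold of dimension $n+1\geq 3$; see \cite[Proposition 2.2]{IMN} for $n\leq 6$ and \cite{Li} for all $n$.
\end{enumerate}

The remaining ingredient is the following estimate, which we prove in Section \ref{sec:height}.

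\begin{theorem}\label{thm:height}
For each $\Lambda>0$ there is a constant $C=C(n,\Lambda)$, independent of $a\geq 2n$, such that every non-zero stationary integral $n$-varifold in $M_a$ of mass at most $\Lambda$ satisfies
\[ \min\{h,a/2\}^n\leq C\int|\nabla z|\,d\mu. \]
\end{theorem}

Together with Lemma \ref{lem:z}, it gives rigidity under a mass bound alone.

\begin{theorem}\label{thm:rigidity}
Let $\Lambda$ and $C$ be as in Theorem \ref{thm:height}, and suppose that $(a/2)^n>C\Lambda$. Then every stationary integral $n$-varifold $V$ in $M_a$ of mass at most $\Lambda$ is an integer multiple of $S_0$.
\end{theorem}

\begin{proof}
We may assume $V\neq 0$. Since $|\nabla z|\leq 1$, Theorem \ref{thm:height} gives $\min\{h,a/2\}^n\leq C\Lambda<(a/2)^n$, so $h<a/2$. Now Theorem \ref{thm:height}, Lemma \ref{lem:z}\eqref{item:tilt} and the inequality $2n\leq 2^n$ give
\[ h^n\leq C\int|\nabla z|\,d\mu\leq\frac{C\Lambda}{(a/2)^n}\,h^n. \]
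Hence $h=0$, and $V$ is $S_0$ with an integer-valued multiplicity function $\theta$. By stationarity, $\int_{S_0}\theta\,\dv_{S_0}Y=0$ for every smooth vector field $Y$ tangent to $S_0$. Thus $\theta$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda=P\Omega_n$. By (C), we can choose $a$ so large that Theorem \ref{thm:rigidity} applies and
\begin{equation}\label{eq:window}
(p-1)\Omega_n<\omega_p(M_a)\leq p\Omega_n\qquad\text{for }1\leq p\leq P.
\end{equation}
Any stationary integral varifold of mass $\omega_p(M_a)$ is then an integer multiple of $S_0$, and \eqref{eq:window} forces the multiplicity to be $p$. Such a varifold exists by (D), so $\omega_p(M_a)=p\Omega_n$. The other assertions are (A) and (B).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:projective}]
Let $N_a$ be the quotient of $M_a$ by $(x,z)\mapsto(-x,-z)$. By the existence theorem in (D), there is a stationary integral varifold in $N_a$ of mass $\omega_p(N_a)$. Any such varifold lifts to one in $M_a$ of twice the mass. For large $a$ and $p\leq P$, Proposition \ref{prop:widths} shows that the mass of the lift lies in $\big((2p-1)\Omega_n,\,2p\Omega_n\big]$. By Theorem \ref{thm:rigidity} with $\Lambda=2P\Omega_n$, the lift is $S_0$ with multiplicity $2p$. The image of $S_0$ in $N_a$ is a one-sided $\mb{RP}^n$.
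\end{proof}

\begin{remark}
The exponent $2n$ in the definition of $M_a$ is what makes the two powers of $h$ agree. In an ellipsoid, the proof of Lemma \ref{lem:z} gives only $h/a$ in place of $(h/a)^n$. Rigidity does fail there: long three-dimensional ellipsoids contain non-planar minimal spheres of bounded area \cite{HK,BP}.
\end{remark}

\section{Upper bounds for the height}\label{sec:height}

We use the Michael-Simon inequality \cite{MS} in the form given in \cite[Theorem 18.6]{Si}. It says that there is a constant $c_n>0$ such that, for every compactly supported integral $n$-varifold in $\mb R^{n+2}$ with weight $\mu$ and bounded mean curvature $H$, and every non-negative $u\in C^1(\mb R^{n+2})$,
\begin{equation}\label{eq:MS}
\|u\|:=\Big(\int u^{\frac{n}{n-1}}\,d\mu\Big)^{\frac{n-1}{n}}\leq c_n\int\big(|\nabla u|+|H|u\big)\,d\mu.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:height}]
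We may assume that $h>0$ and, after a reflection, that $h=\max_\Sigma z$. Set
\[ \ell=\min\{h,a/2\},\qquad b=4nc_n,\qquad K=\lceil b^n\Lambda\rceil,\qquad \delta=\frac{\ell}{2K}. \]
The interval $(0,\ell)$ contains $K$ disjoint open intervals of length $2\delta$. For one of them, with midpoint $t$, the slab $Q=\{|z-t|<\delta\}$ satisfies $\mu(Q)\leq\Lambda/K\leq b^{-n}$. If $u$ vanishes outside $Q$, then by \eqref{eq:H bound} and H\"older's inequality,
\[ c_n\int|H|u\,d\mu\leq 2nc_n\,\mu(Q)^{1/n}\|u\|\leq\tfrac12\|u\|. \]
For such $u$, \eqref{eq:MS} therefore becomes
\begin{equation}\label{eq:slab}
\|u\|\leq 2c_n\int|\nabla u|\,d\mu.
\end{equation}

For $0<r\leq\delta$, define
\[ v(r)=\mu(\{|z-t|<r\}),\qquad w(r)=\int_{\{|z-t|<r\}}|\nabla z|\,d\mu. \]
Then $w\leq v$, and $v>0$ by Lemma \ref{lem:z}\eqref{item:no gap}. Given $0<r<r+\epsilon\leq\delta$, choose a smooth $\varphi\geq 0$ which equals $1$ on $[t-r,t+r]$, is supported in $(t-r-\epsilon,t+r+\epsilon)$, and has $|\varphi'|\leq 2/\epsilon$. With $u=\varphi(z)$, \eqref{eq:slab} gives
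\[ v(r)^{\frac{n-1}{n}}\leq 4c_n\,\frac{w(r+\epsilon)-w(r)}{\epsilon}. \]
In particular $w$ is strictly increasing, hence positive. Letting $\epsilon\to 0$ and using $w\leq v$, we find $w^{\frac{n-1}{n}}\leq 4c_nw'$, that is, $(w^{1/n})'\geq 1/b$, almost everywhere. Since $w^{1/n}$ is increasing,
\[ w(\delta)^{1/n}\geq\int_0^\delta(w^{1/n})'\,dr\geq\frac{\delta}{b}=\frac{\ell}{2Kb}. \]
This proves the theorem with $C=(2Kb)^n$.
\end{proof}

\appendix

\section{Widths of long spheres}\label{sec:widths}

The bounds in this appendix are standard; compare \cite[Section 3]{WZ} and, for ellipsoids, \cite{HK}. The polynomial sweepouts and the Borsuk-Ulam argument below come from \cite{Gro,Guth,MN17}.

For a closed connected Riemannian manifold $M^{n+1}$, let $\mc C$ be the space of sets of finite perimeter with the $L^1$ topology, and $\mc Z$ the space of their mod 2 boundaries with the flat topology. The map $\partial:\mc C\to\mc Z$ is a double cover with deck transformation $E\mapsto M\setminus E$, and its class $\bar\lambda$ generates $H^1(\mc Z;\mb Z_2)$; see \cite[Section 5]{MN21}. A {\em $p$-sweepout} is a continuous map $\Phi$ from a finite complex $X$ to $\mc Z$ with $\Phi^*\bar\lambda^p\neq 0$ and with no concentration of mass. The last condition means that the mass of $\Phi(y)$ in balls of radius $r$ tends to zero uniformly as $r\to 0$. Writing $\mathbf M$ for mass, one defines
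\[ \omega_p(M)=\inf_\Phi\,\sup_{y\in X}\mathbf M(\Phi(y)), \]
where the infimum is over all $p$-sweepouts.

\begin{proposition}\label{prop:widths}
For each $p\geq 1$, we have $\omega_p(M_a)\leq p\Omega_n$ and $\lim_{a\to\infty}\omega_p(M_a)=p\Omega_n$. The same holds for the antipodal quotient $N_a$.
\end{proposition}

\begin{proof}
{\em Upper bound.} For $c=(c_0,\dots,c_p)\in S^p$, let $E_c=\{c_0+c_1z+\dots+c_pz^p<0\}\subset M_a$. The polynomial vanishes on at most $p$ slices $S_t$. Hence $c\mapsto E_c$ is continuous, and $E_{-c}$ is the complement of $E_c$ up to a null set. So $\Phi([c])=\partial E_c$ pulls the cover $\partial$ back to $S^p\to\mb{RP}^p$, which gives $\Phi^*\bar\lambda^p\neq 0$. Each slice is a point or a round sphere of radius at most one. Thus $\Phi([c])$ has mass at most $p\Omega_n$ in total, and at most $p\Omega_nr^n$ in a ball of radius $r$. It follows that $\omega_p(M_a)\leq p\Omega_n$.

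\medskip
{\em Lower bound.} Fix $L>0$ and let $a>pL$. For $1\leq j\leq p$, the map $(x,z)\mapsto(x/|x|,\,z-(j-1)L)$ identifies the band $U_j=M_a\cap\{(j-1)L<z<jL\}$ with the product $S^n\times(0,L)$. Its bi-Lipschitz constant tends to $1$ as $a\to\infty$. We compute integrals and perimeters in $U_j$ using the product metric.

For $E\in\mc C$, let $u_E$ be $1$ on $E$ and $-1$ elsewhere, and put
\[ G(E)=\Big(\int_{U_1}u_E,\ \dots,\ \int_{U_p}u_E\Big)\in\mb R^p. \]
This map is continuous, and it changes sign when $E$ is replaced by its complement. Every $p$-sweepout $\Phi$ contains a cycle $\partial E$ with $G(E)=0$. Otherwise $G/|G|$ would induce a map $X\to\mb{RP}^{p-1}$ that pulls the class of the cover $S^{p-1}\to\mb{RP}^{p-1}$ back to $\Phi^*\bar\lambda$, and then $\Phi^*\bar\lambda^p=0$. Fix such an $E$.

Let $u$ be a smooth function of mean zero on $U_j$, and let $\bar u(t)$ be its mean over $S^n\times\{t\}$. The $L^1$ Poincar\'e inequalities on $S^n$ and on $(0,L)$, with constants $C_n$ and $L/2$, give
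\[ \int_{U_j}|u|\leq\int_{U_j}|u-\bar u|+\Omega_n\int_0^L|\bar u|\,dt\leq\Big(C_n+\frac L2\Big)\int_{U_j}|Du|. \]
By approximation, this also holds for the $BV$ function $u_E$. In that case the left side is $L\Omega_n$, and the last integral is twice the perimeter of $E$ in $U_j$. This perimeter is therefore at least $L\Omega_n/(L+2C_n)$. Summing over $j$, we obtain
\[ \liminf_{a\to\infty}\omega_p(M_a)\geq\frac{L}{L+2C_n}\,p\Omega_n, \]
and we let $L\to\infty$.

For $N_a$, use polynomials in $z^2$ for the upper bound. The lower bound is unchanged, because the bands $U_j$ project isometrically onto disjoint subsets of $N_a$.
\end{proof}

\end{document}
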